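# A short proof of the Wiener criterion for nonlocal Dirichlet problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Lee proved the Wiener criterion for operators of fractional $p$-Laplace type with measurable kernels. We give a short, self-contained proof of their theorem for all $0<s<1<p<\infty$. Both directions are deduced from one sub-mean value inequality. That inequality follows from Hölder's and Chebyshev's inequalities and one linear recursion.

## 1. Introduction

### 1.1. The theorem

Let $n\ge1$, $0<s<1<p<\infty$ and $\Lambda\ge1$. Let $k$ be a symmetric measurable kernel with
$$\Lambda^{-1}|x-y|^{-n-sp}\le k(x,y)\le\Lambda|x-y|^{-n-sp}.$$
Write $Df=f(x)-f(y)$, $J(t)=|t|^{p-2}t$ and $d\nu=k(x,y)\,dx\,dy$. The operator $\mathcal Lv(x)=2\,\mathrm{p.v.}\int J(Dv)\,k(x,y)\,dy$ corresponds to the form
$$\mathcal E(v,\phi)=\iint J(Dv)\,D\phi\,d\nu,\qquad \mathcal E(\phi)=\mathcal E(\phi,\phi).$$

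Put $W=W^{s,p}(\mathbb R^n)$. For a bounded open set $U$, let $W_0(U)$ be the closure of $C_c^\infty(U)$ in $W$. Let $V(U)=V^{s,p}(U|\mathbb R^n)$ consist of the measurable $v:\mathbb R^n\to\mathbb R$ with $v\in L^p(U)$ and $\iint_{U\times\mathbb R^n}|Dv|^p\,d\nu<\infty$. For compact $K\subset U$, put
$$\operatorname{cap}_{s,p}(K,U)=\inf\Big\{\iint\frac{|D\psi|^p}{|x-y|^{n+sp}}\,dx\,dy:\ \psi\in C_c^\infty(U),\ \psi\ge1\text{ on }K\Big\}.$$

Let $\Omega$ be a bounded open set and let $g\in V(\Omega)\cap C(\mathbb R^n)$, not necessarily bounded. The *solution with data $g$* is the unique $u\in V(\Omega)\cap C(\Omega)$ such that $u-g\in W_0(\Omega)$ and $\mathcal E(u,\phi)=0$ for all $\phi\in C_c^\infty(\Omega)$. By density, the equation holds for all $\phi\in W_0(\Omega)$. We take $u=g$ everywhere outside $\Omega$. A point $x_0\in\partial\Omega$ is *regular* if, for every such $g$, we have $u(x)\to g(x_0)$ as $\Omega\ni x\to x_0$.

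**Theorem 1** (Kim–Lee–Lee [KLL1, KLL2]). *A point $x_0\in\partial\Omega$ is regular if and only if*
$$\int_0^1\Theta(r)\,\frac{dr}r=\infty,\qquad\text{where}\quad \Theta(r)=\bigg(\frac{\operatorname{cap}_{s,p}\big(\overline{B_r(x_0)}\setminus\Omega,\,B_{2r}(x_0)\big)}{r^{n-sp}}\bigg)^{\frac1{p-1}}.$$

### 1.2. Earlier proofs

For local equations of $p$-Laplace type, sufficiency is due to Maz'ya [Ma] and Gariepy–Ziemer [GZ], and necessity for all $p$ to Kilpeläinen–Malý [KM]. For the fractional Laplacian, see Landkof [La] and Björn [Bj].

The proof of Theorem 1 in [KLL1] has two parts.

- Sufficiency rests on local boundedness and a weak Harnack inequality up to the boundary. These come from three Caccioppoli inequalities, the fractional Sobolev and Poincaré inequalities, Moser iterations and the John–Nirenberg lemma.
- Necessity uses capacitary potentials and their Riesz measures, the superharmonic functions of [KKP], the capacity of balls and a comparison argument. It also needs a Wolff potential estimate extending that of [KMS], which requires a further iteration and the weak Harnack inequality of [DKP].

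The paper [KLL2] extends this scheme to Orlicz growth. It also corrects the treatment of $sp>n$ by a separate argument with quasicontinuity; see Remark 1.5 there. Kim, Lee and Weidner [KLW] recently gave a quantitative proof of sufficiency, starting from the boundary estimates of [KLL1]. I know of no other proof for this class of operators. See [BBK] for recent applications.

### 1.3. What is new

The contribution of this paper is a simpler proof of Theorem 1. It is organized around one inequality. Define probability measures and averages by
$$d\omega_{z,r}(y)=\frac{c_0\,r^{sp}\,dy}{(r+|y-z|)^{n+sp}},\qquad N_{z,r}(f)=\Big(\int|f|^{p-1}\,d\omega_{z,r}\Big)^{\frac1{p-1}}.$$
For a ball $B$, let $\mathcal T(B)$ be the set of $\phi\in W$ with $0\le\phi\le1$ and $\phi=0$ outside $B$. For $v\in V(B_r(z))$, put
$$m_{z,r}(v)=\Big(r^{sp-n}\sup_{\phi\in\mathcal T(B_r(z))}\mathcal E(v,\phi)\Big)^{\frac1{p-1}},\qquad P_{z,r}(v)=\sum_{j\ge0}m_{z,2^{-j}r}(v).$$
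Both quantities lie in $[0,\infty]$ and are unchanged when a constant is added to $v$. They vanish for subsolutions. In general, $P$ plays the role of a dyadic Wolff potential of $(\mathcal Lv)_+$.

Throughout, $c$ and $C$ are positive constants depending only on $n,s,p,\Lambda$, and $v_\pm=\max(\pm v,0)$.

**Theorem 2** (sub-mean value inequality). *If $v\in V(B_r(z))$ is continuous at $z$, then*
$$v(z)\le C\,N_{z,r}(v_+)-c\,N_{z,r}(v_-)+C\,P_{z,r}(v).$$

Theorem 2 combines versions of three known estimates: local boundedness, the weak Harnack inequality and the upper Wolff bound. Here they have a single elementary proof. Sufficiency in Theorem 1 then reduces to a one-step decay inequality. Necessity follows by applying Theorem 2 to $u$ and $-u$ for one fixed solution $u$.

We use no Sobolev, Poincaré or John–Nirenberg inequality, no Moser iteration, and no capacitary potentials, Riesz measures or superharmonic functions. The cases $sp<n$, $sp=n$ and $sp>n$ are never distinguished.

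The existence of the solution $u$ is presupposed by the definition of regularity. Beyond that, we use only three textbook facts about $W$: it is reflexive, multiplication by a $C_c^\infty$ function is continuous on it, and mollifications converge in it. The last fact shows that a function in $W$ with compact support in $U$ belongs to $W_0(U)$.

**Borrowed ideas.** The test function in Lemma 5 is of the type used in [BG, KM], and the recursion in Section 4 is a form of the iteration in [KM]. The pointwise bound in Lemma 5 is in the spirit of [SV, CV]. Lemma 6 uses the interaction between $v_+$ and $v_-$, as in [CCV, Co]; see also [Pr] for a weak Harnack inequality without Moser iteration. The capacity competitor in Section 5.1 follows [GZ, KLL1]. Bounding mass by capacity, as in Section 5.2, goes back to [KM, KLL1], where it is done through potentials.

## 2. Elementary facts

We omit the centre from the notation when it is $0$. The substitution $x\mapsto z+rx$ replaces $k$ by $r^{n+sp}k(z+rx,z+ry)$, which obeys the same bounds. It turns $N_{z,r}$ and $m_{z,r}$ into $N_1$ and $m_1$. We may therefore rescale freely.

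Let $v\in V(U)$ with $U\ne\emptyset$. Then $\int|Dv|^pk(x,y)\,dy<\infty$ for some $x$. Hence $v\in L^p(\omega_{z,r})$ and $N_{z,r}(v)<\infty$ for all $z$ and $r$.

The averages $N_{z,r}$ and $N_{z',r'}$ are comparable when $r/r'$, $r'/r$ and $|z-z'|/r$ are bounded. With $\kappa=2^{1/(p-1)}$,
$$N_r(f_1+f_2)\le\kappa\big(N_r(f_1)+N_r(f_2)\big).\tag{1}$$
Splitting the integral at $|y|=r/2$ gives, for $0<\theta\le\frac12$,
$$N_{\theta r}(f)^{p-1}\le C(\theta r)^{-n}\int_{B_{r/2}}|f|^{p-1}\,dy+C\theta^{sp}N_r(f)^{p-1}.\tag{2}$$

Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $\overline{B_{1/2}}$. We have $|D\eta|\le C\min(|x-y|,1)$, and $D\eta=0$ when $x,y\notin B_1$. Hence
$$\int|D\eta|^p\,k(x,y)\,dy\le C(1+|x|)^{-n-sp}.\tag{3}$$
The same bound holds for $\eta(2\,\cdot)$.

**Lemma 3.** *If $\chi\in W$, $f\in W_0(U)$ and $0\le\chi\le|f|$, then $\chi\in W_0(U)$.*

*Proof.* Let $f_i\in C_c^\infty(U)$ tend to $f$ in $W$. The functions $\min(\chi,|f_i|)$ have compact support in $U$, are bounded in $W$, and tend to $\chi$ in $L^p$. So $\chi$ is a weak limit of elements of the closed subspace $W_0(U)$. ∎

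**Lemma 4.** (a) *If $S:\mathbb R\to\mathbb R$ is nondecreasing and $1$-Lipschitz, then for all functions $v,\psi$,*
$$J(Dv)\,D[S(\psi-v)]\le|D\psi|^p.$$

(b) *Let $v_+\in V(B)$, $\phi\in\mathcal T(B)$ and $\phi_j=\min(\phi,jv_+)$ for $j\ge1$. Then $\phi_j\in\mathcal T(B)$ and*
$$J(Dv_+)\,D\phi\le J(Dv)\,D\phi_j+j^{1-p}|D\phi|^p.$$
*In particular, Kato's inequality $m_r(v_+)\le m_r(v)$ holds for $v\in V(B_r)$.*

*Proof.* (a) We have $D[S(\psi-v)]=\tau\,(D\psi-Dv)$ with $\tau=\tau(x,y)\in[0,1]$. Moreover $J(a)(b-a)\le|a|^{p-1}(|b|-|a|)\le|b|^p$ for all real $a,b$.

(b) The function $\phi_j$ vanishes outside $B$, and $|D\phi_j|\le|D\phi|+j|Dv_+|$. So $\phi_j\in\mathcal T(B)$. Since $\phi-\phi_j=(\phi-jv_+)_+$, part (a) applied to $jv_+$ gives
$$J(Dv_+)\,D(\phi-\phi_j)\le j^{1-p}|D\phi|^p.$$
It remains to check that $\big(J(Dv)-J(Dv_+)\big)D\phi_j\ge0$. If $v(x),v(y)>0$, the first factor vanishes. If $v(x),v(y)\le0$, the second vanishes. If $v(x)>0\ge v(y)$, both are nonnegative, and the last case is symmetric. Kato's inequality follows by integrating and letting $j\to\infty$. ∎

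## 3. The flux estimate

Put
$$q=2p-1,\qquad\zeta=\eta^q,\qquad\varepsilon=\frac{s(p-1)}{2n},\qquad\gamma=p-1+q\varepsilon.$$
For $v\in V(B_1)$ define the flux
$$F(v)=\iint|Dv|^{p-1}|D\zeta|\,d\nu.$$
It is finite by Hölder's inequality.

Let $h:\mathbb R\to[0,1]$ be nondecreasing and Lipschitz. Then $\phi=\zeta h(v)$ belongs to $\mathcal T(B_1)$, and $D\phi=\zeta(x)\,D[h(v)]+h(v(y))\,D\zeta$. Therefore
$$J(Dv)\,D\phi\ge\zeta(x)|Dv|^{p-1}\big|D[h(v)]\big|-|Dv|^{p-1}|D\zeta|.\tag{4}$$
Integrating gives
$$\iint\zeta(x)|Dv|^{p-1}\big|D[h(v)]\big|\,d\nu\le m_1(v)^{p-1}+F(v).\tag{5}$$

**Lemma 5.** *If $v\in V(B_1)$ and $N_1(v)+m_1(v)\le d$, then*
$$F(v)\le Cd^{\,p-1}\qquad\text{and}\qquad\int_{B_{1/2}}|v|^\gamma\,dx\le Cd^{\,\gamma}.$$

*Proof.* By homogeneity we may take $d=1$. Put $F=F(v)$ and $w=1+|v|$, so that $N_1(w)\le C$. Define
$$G(x)=w(x)^{-1-\varepsilon}\int_{\{y:\,w(y)\le w(x)\}}|Dv|^p\,k(x,y)\,dy.$$

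*Step 1: an upper bound for $G$.* Take $h(t)=\frac\varepsilon2\int_{-\infty}^t(1+|\tau|)^{-1-\varepsilon}\,d\tau$. If $w(y)\le w(x)$, then $|D[h(v)]|\ge\frac\varepsilon2w(x)^{-1-\varepsilon}|Dv|$. So (5) gives
$$\int\zeta G\,dx\le C(1+F).\tag{6}$$

*Step 2: a pointwise lower bound for $G$.* Let $x\in B_1$ and $t=w(x)$. By Chebyshev's inequality,
$$|B_2\cap\{w>t/2\}|\le Ct^{1-p}=\tfrac12|B_\rho|,\qquad\text{where }\rho=C't^{-(p-1)/n}.$$
If $\rho>1$, then $t\le C$. Otherwise $B_\rho(x)\subset B_2$, so $w(y)\le t/2$ on at least half of $B_\rho(x)$. For these $y$ we have $|Dv|\ge t/2$ and $k(x,y)\ge\Lambda^{-1}\rho^{-n-sp}$. Thus
$$G(x)\ge c\,t^{p-1-\varepsilon}\rho^{-sp}=c'\,t^{p-1-\varepsilon+2p\varepsilon}=c'\,t^\gamma.$$
In both cases $w(x)^\gamma\le C(1+G(x))$. By (6),
$$\int\zeta w^\gamma\,dx\le C(1+F).\tag{7}$$

*Step 3: a sublinear bound for $F$.* By symmetry, $F$ is at most twice the integral over the pairs with $w(y)\le w(x)$. For these pairs $|Dv|\le2w(x)$. Since $q\ge p$ and $|D\eta|\le1$, we also have
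$$|D\zeta|\le q\big(\eta(x)+|D\eta|\big)^{q-1}|D\eta|\le C\eta(x)^{q-1}|D\eta|+C|D\eta|^p.$$
By (3), the last term contributes at most $CN_1(w)^{p-1}\le C$ to $F$. For the other term we write, with $\eta,\zeta,w$ evaluated at $x$,
$$|Dv|^{p-1}\eta^{q-1}|D\eta|=\big(\zeta w^{-1-\varepsilon}|Dv|^p\big)^{\frac{p-1}p}\big((\eta w^\varepsilon)^{p-1}w^{p-1}|D\eta|^p\big)^{\frac1p}.$$
Hölder's inequality and (3) give
$$F\le C+C\Big(\int\zeta G\,dx\Big)^{\frac{p-1}p}\Big(\int(\eta w^\varepsilon)^{p-1}w^{p-1}\,dx\Big)^{\frac1p}.$$
The measure $w^{p-1}dx$ has mass at most $C$ on $B_1$. Hölder's inequality for this measure and (7) give
$$\int(\eta w^\varepsilon)^{p-1}w^{p-1}\,dx\le C\Big(\int\zeta w^\gamma\,dx\Big)^{\frac{p-1}q}\le C(1+F)^{1/2}.$$
Together with (6), this yields $F\le C(1+F)^{1-\frac1{2p}}$. Since $F$ is finite, $F\le C$. The second assertion now follows from (7). ∎

## 4. Proof of Theorem 2

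The next lemma says that a large negative part forces the positive part to decay.

**Lemma 6.** *For each $\lambda\in(0,1)$ there are $L\ge1$ and $\theta\in\{2^{-1},2^{-2},\dots\}$, depending only on $\lambda,n,s,p,\Lambda$, with the following property. If $v\in V(B_r)$ satisfies*
$$N_r(v_+)+m_r(v)\le d\qquad\text{and}\qquad N_r(v_-)\ge Ld,$$
*then $N_{\theta r}(v_+)\le\lambda d$.*

*Proof.* The case $d=0$ is trivial, so we may take $r=d=1$. By Lemmas 4(b) and 5,
$$F(v_+)\le C\qquad\text{and}\qquad\int_{B_{1/2}}v_+^\gamma\,dx\le C.$$
Let $\phi=\zeta\min(jv_+,1)$, and consider $J(Dv)\,D\phi$.

- If $v(x),v(y)>0$, it is at least $-|Dv_+|^{p-1}|D\zeta|$, by (4).
- If $v(x),v(y)\le0$, it vanishes.
- If $v(x)>0\ge v(y)$, it is at least $\phi(x)v_-(y)^{p-1}$. The remaining case is symmetric.

Hence
$$2\iint\phi(x)\,v_-(y)^{p-1}\,d\nu\le\mathcal E(v,\phi)+F(v_+)\le C.$$
For $x\in B_1$ we have $k(x,y)\ge\Lambda^{-1}(1+|y|)^{-n-sp}$. Letting $j\to\infty$, we obtain
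$$|B_{1/2}\cap\{v>0\}|\le C\,N_1(v_-)^{1-p}\le CL^{1-p}.$$
By Hölder's inequality, $\int_{B_{1/2}}v_+^{p-1}\,dx\le CL^{-\alpha}$ with $\alpha=(p-1)\big(1-\frac{p-1}\gamma\big)>0$. So (2) gives
$$N_\theta(v_+)^{p-1}\le C\theta^{-n}L^{-\alpha}+C\theta^{sp}.$$
Choose first $\theta$ small and then $L$ large. ∎

*Proof of Theorem 2.* Take $z=0$ and put $A=N_r(v_+)+P_r(v)$. We may assume $A<\infty$.

*Step 1: $v(0)\le C_0A$.* Take $L,\theta$ from Lemma 6 for $\lambda=\frac12$. Put $r_j=\theta^jr$ and $v_0=v$, and define
$$d_j=N_{r_j}\big((v_j)_+\big)+m_{r_j}(v),\qquad v_{j+1}=v_j-\kappa(L+1)d_j.$$
Pointwise, $\kappa(L+1)d_j\le(v_j)_++(v_{j+1})_-$. So (1) gives $N_{r_j}((v_{j+1})_-)\ge Ld_j$. Since $v_{j+1}\le v_j$, Lemma 6 applies to $v_{j+1}$ in $B_{r_j}$ with $d=d_j$. It yields
$$d_{j+1}\le\tfrac12d_j+m_{r_{j+1}}(v).$$
Summing, we get $\sum_jd_j\le2A$.

Let $a=\kappa(L+1)\sum_jd_j$. Then $v-a\le v_j$ for all $j$, so $N_{r_j}((v-a)_+)\le d_j\to0$. The number $\omega_{r_j}(B_{r_j})$ is a positive constant, so continuity at $0$ forces $v(0)\le a$. This proves the claim with $C_0=2\kappa(L+1)$.

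*Step 2: the negative term.* Now take $L,\theta$ from Lemma 6 for $\lambda=1/(4\kappa C_0)$, and put
$$t=\frac{N_r(v_-)}{\kappa(3\kappa L+2)}.$$
It suffices to show that $v(0)+t\le(C_0+1/\lambda)A$. If $A\ge\lambda t$, this follows from Step 1.

Suppose $A<\lambda t$, and let $\tilde v=v+2t$. By (1),
$$N_r(\tilde v_+)+m_r(\tilde v)\le\kappa(A+2t)\le3\kappa t,\qquad N_r(\tilde v_-)\ge\kappa^{-1}N_r(v_-)-2t=3\kappa Lt.$$
Lemma 6 gives $N_{\theta r}(\tilde v_+)\le3\kappa\lambda t$. Also $P_{\theta r}(\tilde v)\le P_r(v)<\lambda t$. Step 1, applied to $\tilde v$ in $B_{\theta r}$, now gives $v(0)+2t\le4\kappa C_0\lambda t=t$. Hence $v(0)+t\le0$. ∎

Continuity entered only at the end of Step 1, where approximate continuity would suffice. Thus no interior regularity estimate is involved.

## 5. Proof of Theorem 1

Take $x_0=0$. The competitor $\eta(\cdot/2r)$ shows that $\Theta\le C$. If $\psi$ is a competitor for the radius $r$ and $\delta>0$, then $(1+\delta)\psi$ is a competitor for all nearby radii. So $\Theta$ is upper semicontinuous, and in particular measurable.

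**Lemma 7.** *Let $u$ be the solution with data $g$. Suppose that $g\le l$ in $B_{2R}$, and put $v=(u-l)_+$. Then $v\in V(B_R)$, and $\mathcal E(v,\phi)\le0$ for all $\phi\in\mathcal T(B_R)$. Moreover, for $0<r\le R/5$ and $a\in\mathbb R$,*
$$\sup_{B_{4r}}v-a\le C\,N_r\big((v-a)_+\big)-c\,N_r\big((v-a)_-\big).\tag{8}$$

*Proof.* We have $v\in V(\Omega)$ and $v\le|u-g|$ in $B_{2R}$. In particular, $v=0$ in $B_{2R}\setminus\Omega$. In the integral $\iint_{B_R\times\mathbb R^n}|Dv|^p\,d\nu$, the pairs with a point in $\Omega$ contribute a finite amount. The other pairs contribute at most $\int_{B_R}\int_{|y|\ge2R}v(y)^pk(x,y)\,dy\,dx$, which is finite because $v\in L^p(\omega_R)$. So $v\in V(B_R)$.

Let $\phi\in\mathcal T(B_R)$ and $\phi_j=\min(\phi,jv)$. Then $0\le\phi_j\le j|u-g|$, so $\phi_j\in W_0(\Omega)$ by Lemma 3. Hence $\mathcal E(u,\phi_j)=0$. Lemma 4(b), applied to $u-l$, gives $\mathcal E(v,\phi)\le j^{1-p}\mathcal E(\phi)\to0$.

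For $z\in\Omega\cap B_{4r}$, the function $v$ is continuous at $z$ and $P_{z,r}(v-a)=0$. Apply Theorem 2 and compare $N_{z,r}$ with $N_r$. This proves (8), since $\sup_{B_{4r}}v=\sup_{\Omega\cap B_{4r}}v$. ∎

### 5.1. Sufficiency

Assume that the Wiener integral diverges. Let $u$ be the solution with data $g$, and let $l>g(0)$. Choose $R$ with $g\le l$ in $B_{2R}$, and put $v=(u-l)_+$. For $0<r\le r_0:=R/5$ define
$$M(r)=\sup_{B_r}v,\qquad T(r)=N_r\big((v-M(r))_+\big),\qquad\Phi(r)=T(r)+\kappa M(r).$$
By (8) with $a=0$, these are finite and $\Phi(r)\le CN_r(v)$.

*Step 1: the capacity bound.* We claim that
$$\Theta(r/4)\,M(r)\le C\,T(r).\tag{9}$$
Rescale so that $r=1$, and write $M=M(1)$ and $T=T(1)$. We may assume $M>0$. For $a=M$ the left side of (8) is nonnegative, so $N_1((v-M)_-)\le CT$. Thus $N_1(v-M)\le CT$. Since $m_1(v-M)=0$, Lemma 5 gives
$$F(v)=F(v-M)\le CT^{p-1}.$$

Let $f=\min(v/M,1)$. Then $M|Df|\le|Dv|$ and $1-f=(v-M)_-/M\in[0,1]$. Using (5) with $h(t)=\min(t_+/M,1)$ for the first term below, we get
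$$\iint\zeta(x)|Df|^p\,d\nu+\int(1-f)^p\,d\omega_1\le C(T/M)^{p-1}.$$
Put $\xi=\eta(2\,\cdot)$ and $\psi=\xi(1-f)$. We have $\xi^p\le\zeta$ and $|D\psi|\le\xi(x)|Df|+(1-f(y))|D\xi|$. So (3) gives
$$\mathcal E(\psi)\le C(T/M)^{p-1}.$$

Finally, $0\le\xi f\le|\xi(u-g)|/M$ and $\xi(u-g)\in W_0(\Omega\cap B_{1/2})$. By Lemma 3, $\xi f$ is the limit in $W$ of functions $\varphi_i\in C_c^\infty(\Omega\cap B_{1/2})$. The functions $\xi-\varphi_i$ lie in $C_c^\infty(B_{1/2})$, equal $1$ on $\overline{B_{1/4}}\setminus\Omega$, and tend to $\psi$ in $W$. Hence $\Theta(1/4)^{p-1}\le C\mathcal E(\psi)$, which proves (9).

*Step 2: decay.* The function $(v-M(r))_+$ vanishes in $B_r$. By (2), there is $\theta\in(0,\frac12]$, depending only on $n,s,p$, such that $N_{\theta r}((v-M(r))_+)\le T(r)/(2\kappa)$. Then (1) gives
$$T(\theta r)\le\tfrac12T(r)+\kappa\big(M(r)-M(\theta r)\big).$$
Equivalently, $\Phi(\theta r)\le\Phi(r)-\frac12T(r)$. From (9) and $\Theta\le C$ we have $\Theta(r/4)\Phi(r)\le CT(r)$. Therefore
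$$\Phi(\theta r)\le e^{-c\,\Theta(r/4)}\,\Phi(r).\tag{10}$$

For every integer $i\ge1$,
$$\int_{\theta r_0}^{r_0}\sum_{j=0}^{i-1}\Theta(\theta^jr/4)\,\frac{dr}r=\int_{\theta^ir_0/4}^{r_0/4}\Theta(t)\,\frac{dt}t.$$
Choose $r\in[\theta r_0,r_0]$ at which the sum is at least its mean with respect to $dr/r$. Iterating (10) gives
$$M(\theta^{i+1}r_0)\le\Phi(\theta^ir)\le C\,N_R(v)\exp\Big(-c\int_{\theta^ir_0/4}^{r_0/4}\Theta(t)\,\frac{dt}t\Big).$$
This is a Maz'ya-type estimate of the kind obtained in [KLW]. Its right side tends to $0$ as $i\to\infty$. Hence $\limsup_{x\to0}u(x)\le l$ for every $l>g(0)$. The same argument applies to $-u$ and $-g$, so $0$ is regular. ∎

### 5.2. Necessity

Assume that $0$ is regular. Fix $g\in C_c^\infty(\mathbb R^n\setminus\overline\Omega)$ with $g\ge0$ and $g\not\equiv0$, and let $u\in W$ be the solution with data $g$. Since $u_-\le|u-g|$, Lemma 3 gives $u_-\in W_0(\Omega)$. Thus $\mathcal E(u_-)\le-\mathcal E(u,u_-)=0$, and so $u\ge0$.

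Choose $R$ with $g=0$ in $B_{2R}$. Then Lemma 7 applies with $l=0$ and $v=u$. By regularity, $u$ is continuous at $0$, with $u(0)=0$.

Fix $r\le R/5$. We have $N_r(u)>0$, because $u=g$ outside $\Omega$. By (8), $\sup_{B_{4r}}u\le C_1N_r(u)$ with $C_1=C_1(n,s,p,\Lambda)$. After multiplying $g$ and $u$ by a positive constant, we may assume that
$$N_r(u)=1/C_1\qquad\text{and}\qquad u\le1\ \text{ in }B_{4r}.$$
We claim that
$$m_\rho(-u)\le C\,\Theta(\rho)\qquad\text{for }0<\rho\le r.\tag{11}$$

Let $\phi\in\mathcal T(B_\rho)$, and let $\psi\in C_c^\infty(B_{2\rho})$ satisfy $\psi\ge1$ on $\overline{B_\rho}\setminus\Omega$. With $S(t)=\min(t_+,1)$, put
$$\chi=S\big(4\psi-2+\min(u,1)\big).$$
Then $\chi=1$ where $\psi\ge\frac34$, and $\chi=0$ where $\psi\le\frac14$. In particular, $\chi\in\mathcal T(B_{2\rho})$ and $\chi\le|4\psi|^p$.

The function $(\phi-\chi)_+$ vanishes outside $\overline{B_\rho}\cap\{\psi\le\frac34\}$, which is a compact subset of $\Omega$. So $\mathcal E(u,(\phi-\chi)_+)=0$. By Lemma 7, $\mathcal E(u,(\chi-\phi)_+)\le0$. Together these give
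$$\mathcal E(-u,\phi)\le\mathcal E(-u,\chi).$$

We now bound the integrand $J(-Du)\,D\chi$ of the right side.

- If $u(x),u(y)\le1$, it is at most $|4D\psi|^p$, by Lemma 4(a) applied to $2-u$ and $4\psi$.
- If $u(y)>1$, then $|y|\ge4r$, so $\chi(y)=0$ and the integrand is at most $\chi(x)u(y)^{p-1}$. The case $u(x)>1$ is symmetric.

For $x\in B_{2r}$ and $|y|\ge4r$, the kernel $k(x,y)$ is comparable to $(r+|y|)^{-n-sp}$. Since $N_r(u)=1/C_1$, it follows that
$$\int_{|y|\ge4r}u(y)^{p-1}k(x,y)\,dy\le Cr^{-sp}\le C\int_{|y|\ge4r}k(x,y)\,dy.$$
For such $y$ we have $\psi(y)=0$, so $\chi(x)\le|4D\psi|^p$. Multiplying the last display by $\chi(x)$ and integrating in $x$ shows that the pairs of the second kind also contribute at most $C\mathcal E(\psi)$.

Thus $\mathcal E(-u,\phi)\le C\mathcal E(\psi)$. Taking the supremum over $\phi$ and the infimum over $\psi$ proves (11).

Now apply Theorem 2 to $-u$ at $z=0$. By (11),
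$$0=-u(0)\le-\frac c{C_1}+C\sum_{j\ge0}\Theta(2^{-j}r).$$
So $\sum_{j\ge0}\Theta(2^{-j}r)\ge c$ for every $r\le R/5$, with $c$ independent of $r$. Consequently, for every $\sigma\le R/5$,
$$\int_0^\sigma\Theta(t)\,\frac{dt}t=\int_{\sigma/2}^\sigma\sum_{j\ge0}\Theta(2^{-j}r)\,\frac{dr}r\ge c\log2.$$
If the Wiener integral converged, the left side would tend to $0$ as $\sigma\to0$. Hence it diverges. This completes the proof of Theorem 1. ∎
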